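\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Total mean curvature of fill-ins]{Conformal hypersurfaces and Gromov's
conjecture on the total mean curvature of fill-ins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov conjectured that the total mean curvature of the boundary of a compact
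manifold is bounded above in terms of the boundary metric and a lower bound for
the scalar curvature. The known bounds also require a pointwise lower bound for
the mean curvature. We study the problem by treating the boundary as a conformal
hypersurface and selecting the interior metric through a Yamabe problem. We show
that, without this extra requirement, the conjecture fails in every dimension
$d\geq3$ and for every metric on the boundary of every compact manifold. For the
round sphere it fails even when the negative part of the mean curvature is
arbitrarily small in $L^p$, for $p<2(d-1)/d$. A second Yamabe problem shows that
the conjectured bound does hold for spin manifolds once this negative part is
controlled in $L^{d/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We start from a closed Riemannian manifold $(\Sigma,\gamma)$ of dimension
$n\geq2$. A \emph{fill-in} is a compact connected Riemannian manifold $(M,g)$ of
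dimension $d=n+1$ whose boundary is isometric to $(\Sigma,\gamma)$. We write $H$
for the trace of the second fundamental form with respect to the outward normal,
so that the Euclidean unit ball has $H=n$, and we put $H_-:=\max(-H,0)$. Our
subject is the following problem, to which Gromov conjectured a positive
answer~\cite{Gromov}.

\begin{problem}[Total mean curvature]\label{gromov}
Given $(\Sigma,\gamma)$ and $\kappa\in\R$, is there a constant $\Lambda$ such
that every fill-in with scalar curvature $\Sc\geq\kappa$ satisfies
$\int_\Sigma H\,dA\leq\Lambda$?
\end{problem}

The prototype is the theorem of Shi and Tam~\cite{ST}, which for $d=3$ expresses
the positivity of the Brown--York mass. It concerns strictly convex Euclidean
hypersurfaces and spin fill-ins with $\Sc\geq0$ and $H>0$. Still under the
hypothesis $H>0$, bounds for arbitrary metrics on spheres were found by
Mantoulidis and Miao~\cite{MM} for $d=3$, and by Shi, Wang and Wei~\cite{SWW} for
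spin fill-ins in higher dimensions. Recently B\"ar~\cite{Bar} proved the bound for
all spin fill-ins with $H\geq-\eta$, with $\Lambda$ depending also on $\eta$.
Frenck, Hanke and Hirsch~\cite{FHH} obtained bounds of this kind by surgery. These
are the strongest results known to us, and all of them assume a pointwise lower
bound for $H$.

Our first aim is to show that Problem~\ref{gromov}, which has no such hypothesis,
has a negative answer. Our second is to show that an integral bound on $H_-$ can
take the place of the pointwise one. (The conjecture is often quoted with the
hypothesis $H>0$ included. Our examples do not contradict that version.)

\subsection{Boundary Yamabe problems and the main results}

The method has a parallel in the work of Gover and Waldron~\cite{GW} on conformal
hypersurfaces. For a function $\sigma$ they consider the conformally invariant
quantity
\[
I_\sigma^2=|d\sigma|_g^2-\frac2d\,\sigma\Big(\Delta+\frac{\Sc}{2(d-1)}\Big)\sigma\,,
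\]
the squared length of the scale tractor $I_\sigma$. Solving the singular Yamabe
problem $I_\sigma^2=1$, $\sigma|_\Sigma=0$ (see also~\cite{LN}) picks out one
metric $\hat g=\sigma^{-2}g$ in the conformal class. Quantities built from
$\hat g$ are then invariants of the conformal embedding, and may be computed in
whichever scale is convenient.

A similar idea applies to Problem~\ref{gromov} once $\sigma$ is allowed to be positive
along $\Sigma$. If $N$ is the normal tractor, then
\begin{equation}\label{tractor}
\widehat{\Sc}=-d(d-1)\,I_\sigma^2\,,\qquad
\hat H=-n\,I_\sigma\!\cdot\! N=\sigma H-n\,\partial_\nu\sigma\,.
\end{equation}
We prescribe the scalar curvature, as in~\cite{GW}, but with a different boundary value.

\begin{problem}[Dirichlet Yamabe]\label{dirichlet}
Given a conformal manifold with boundary, a metric $\gamma$ in the induced
conformal class of the boundary, and $\kappa\leq0$, find a metric $\hat g$ in the
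ambient conformal class with $\widehat{\Sc}=\kappa$ and $\hat g|_{T\Sigma}=\gamma$.
\end{problem}

The total mean curvature of the solution is an energy of the conformal embedding
and the boundary scale. In constructing fill-ins we are thus free to move the
hypersurface, provided only that its intrinsic \emph{conformal} structure is
preserved. There is a deformation of this kind which raises the energy, and it
gives the following result.

\begin{theorem}\label{A}
For each $d\geq3$ there is a constant $c_d>0$ with the following property. Let
$(M^d,g)$ be a fill-in of $(\Sigma,\gamma)$ with $\Sc^g>\kappa$. Then for every
sufficiently large $\eta$ there is a metric $\hat g$ on $M$ which induces $\gamma$
on $\Sigma$ and satisfies
\[
\widehat{\Sc}\geq\kappa\,,\qquad |\hat H|\leq\eta\,,\qquad
\int_\Sigma\hat H\,dA_\gamma\geq c_d\,\eta\,|\Sigma|\,.
\]
If $\kappa\leq0$, we may take $\widehat{\Sc}\equiv\kappa$.
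\end{theorem}

By~\cite{SWW}, every metric on the boundary of a compact connected manifold of
dimension $d\geq3$ extends to a metric of positive scalar curvature. So for
$\kappa\leq0$, Problem~\ref{gromov} has a negative answer for \emph{every}
$(\Sigma,\gamma)$ that has a fill-in at all. Theorem~\ref{A} also identifies the
order in $\eta$ of the optimal constant in B\"ar's theorem; see
Corollary~\ref{linear}.

The failure persists when there is very little negative mean curvature.

\begin{theorem}\label{B}
Let $d\geq3$, $1\leq p<2(d-1)/d$ and $\epsilon>0$. The round unit sphere $S^n$ has
a scalar-flat, conformally flat fill-in, diffeomorphic to a ball, such that
\[
\int_{S^n}H\,dA>\frac1\epsilon\,,\qquad \int_{S^n}H_-^p\,dA<\epsilon\,,
\]
and $H>0$ outside a geodesic ball of radius $\epsilon$ in $S^n$.
\end{theorem}

For $d=3$ this says that the Brown--York mass $\frac1{8\pi}\int(2-H)$ is unbounded
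below on time-symmetric vacuum data with round boundary, even if the boundary is
mean convex outside an arbitrarily small disc.

A different boundary condition selects a scale in which the negative mean
curvature is evened out. This leads to a positive result.

\begin{theorem}\label{C}
There is a constant $C(\Sigma,\gamma)$ such that every spin fill-in with
$\Sc\geq-d(d-1)\mu^2$, $\mu\geq0$, satisfies
\[
\frac1{|\Sigma|}\int_\Sigma H\,dA\leq C(\Sigma,\gamma)+2n\mu
+3\Big(\frac1{|\Sigma|}\int_\Sigma H_-^{d/2}\,dA\Big)^{2/d}.
\]
\end{theorem}

In particular, for spin fill-ins of dimension three or four, the Willmore-type
integral $\int H_-^2$ suffices to control the total mean curvature. We do not
decide what happens for the exponents $2(d-1)/d\leq p<d/2$.

\subsection{Structure of the article}

Section~\ref{energy} gives a formula for the total mean curvature in an arbitrary
scale, and evaluates its boundary term on hypersurfaces of revolution.
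Section~\ref{dents} transfers this computation to a general fill-in and proves
Theorem~\ref{A}. Section~\ref{cavity} uses the interior term of the same formula
to prove Theorem~\ref{B}. Section~\ref{upper} treats Theorem~\ref{C}.

\subsection{Notation}

The Laplacian has negative spectrum, $\nu$ is the outward unit normal, and
$|\Sigma|$ is the volume of $(\Sigma,\gamma)$. We set $a:=4(d-1)/(d-2)$ and write
conformal changes as
\[
\hat g=u^{4/(d-2)}g=\lambda^2g\,,\qquad\text{so that}\qquad
\sigma=\lambda^{-1},\quad u=\lambda^{(d-2)/2}.
\]
We use two standard tools. The first is that a semilinear elliptic problem, with
Dirichlet or nonlinear Robin boundary condition, has a solution between any
ordered pair of sub- and supersolutions~\cite{Amann}. The second is the local
boundary gradient estimate~\cite[Section 8.11]{GT}. It bounds $|\nabla u|$ at a
boundary point by $\sup|u|$, $\sup|\Delta u|$ and the $C^2$ norm of the boundary
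values, all taken over a unit ball about that point. Its constant depends only on
$C^2$ bounds for the metric and the boundary there.

\section{The total mean curvature as a conformal hypersurface energy}\label{energy}

In terms of $u$, the relations~\eqref{tractor} read
\begin{equation}\label{laws}
-a\Delta u+\Sc\,u=\widehat{\Sc}\,u^{\frac{d+2}{d-2}}\,,\qquad
\hat H=\lambda^{-d/2}\Big(\frac a2\,\partial_\nu u+Hu\Big)\,,
\end{equation}
and $d\hat A=\lambda^n dA$. They allow us to compute the total mean curvature of
$\hat g$ from any metric in its conformal class.

\begin{lemma}\label{formula}
For any smooth positive function $u$ on a compact manifold $(M,g)$ with boundary
$\Sigma$,
\begin{equation}\label{E}
\int_\Sigma\hat H\,d\hat A=\int_\Sigma Hu^2\,dA
+\frac12\int_M\Big(a|\nabla u|^2+\big(\Sc-\lambda^2\,\widehat{\Sc}\big)u^2\Big)dV.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{laws}, $\hat H\,d\hat A=(\frac a2u\,\partial_\nu u+Hu^2)\,dA$. Apply the
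divergence theorem to $u\nabla u$, and use the first equation of~\eqref{laws} to
eliminate $\Delta u$.
\end{proof}

For a scalar-flat metric on a Euclidean domain, the interior term of~\eqref{E} is
a Dirichlet energy, and so is nonnegative. The boundary term is fixed by the
embedding and the boundary scale. Either term can be made large.

\begin{example}\label{slab}
On the flat slab $T^n\times[0,\ell]$, let $u$ be the affine function with boundary
values $1$ and $\frac12$. The boundary metric of $\hat g$ does not depend on
$\ell$, while~\eqref{E} equals $a|T^n|/(8\ell)$. This elementary example relies on
the boundary having two components that face each other. In Section~\ref{cavity}
we reproduce its effect with a round sphere as boundary.
\end{example}

\subsection{Hypersurfaces of revolution}

These are conformally flat in all dimensions, so they give deformations of a
hyperplane that preserve its conformal structure.

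Fix a smooth nonincreasing function $f:[0,\infty)\to[0,1]$ which is a positive
constant on $[0,\frac13]$ and vanishes on $[\frac23,\infty)$. The \emph{model
dent} is the domain
\[
\Omega_f:=\{(x,t)\in\R^n\times\R:\ t\geq f(|x|)\}.
\]
Put $r=|x|$ and $\theta=-\arctan f'(r)\in[0,\frac\pi2)$, and let $s$ be arclength
along the profile curve, so that $dr=\cos\theta\,ds$. Define
\[
\rho(r):=r\exp\Big(-\int_r^\infty\big(\sec\theta-1\big)\frac{dr'}{r'}\Big),\qquad
b:=\Big(\frac\rho r\Big)^{(n-1)/2}.
\]
Then $d\rho/\rho=ds/r$. The function $b$ is constant for $r\leq\frac13$, equals
$1$ for $r\geq\frac23$, and satisfies $0<b\leq1$. Hence
\[
F:\partial\Omega_f\to\R^n\,,\qquad F(x,f(|x|)):=\rho(|x|)\,\frac{x}{|x|}\,,
\]
is a diffeomorphism, equal to the identity for $r\geq\frac23$.

\begin{lemma}\label{dent}
Let $\gamma_f$, $H_f$ and $dA_f$ be the induced metric, mean curvature and volume
element of $\partial\Omega_f$. Then $F^*dx^2=b^{4/(d-2)}\gamma_f$, and
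\begin{equation}\label{gain}
m:=\int_{\partial\Omega_f}H_f\,b^2\,dA_f
=(n-1)\,|S^{n-1}|\int_0^\infty(\theta-\sin\theta)\,\rho^{n-2}\,d\rho>0\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $ds=(r/\rho)\,d\rho$, we have
\[
\gamma_f=ds^2+r^2g_{S^{n-1}}=\frac{r^2}{\rho^2}\big(d\rho^2+\rho^2g_{S^{n-1}}\big).
\]
As $d-2=n-1$, this is the first claim. The outward normal is
$(\nabla f,-1)/\sqrt{1+|\nabla f|^2}$, so
\[
H_f=-\frac{d\theta}{ds}-(n-1)\frac{\sin\theta}r\,,\qquad
b^2\,dA_f=\rho^{n-1}\,ds\,dA_{S^{n-1}}\,.
\]
Using $ds/r=d\rho/\rho$ again gives
\[
m=|S^{n-1}|\int\Big(-\rho^{n-1}\,d\theta-(n-1)\sin\theta\,\rho^{n-2}\,d\rho\Big).
\]
We integrate the first term by parts. There are no boundary terms, because
$\theta$ is supported in $\frac13\leq r\leq\frac23$. This proves the formula.
Positivity follows since $\theta\geq0$ and $\theta\not\equiv0$.
\end{proof}

\begin{remark}
The integrand in~\eqref{gain} is cubic in the slope to leading order, and a bump
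in place of a dent would give the opposite sign. A related cubic term is behind
the failure of the Minkowski inequality for nonconvex, nearly spherical Euclidean
domains, studied by Glaudo~\cite{Glaudo} and by Chodosh, Eichmair and
Koerber~\cite{CEK}. There the boundary metric changes with the domain. The point
of Lemma~\ref{dent} is that a cubic term survives after the boundary metric has
been restored.
\end{remark}

\section{Fill-ins with large total mean curvature}\label{dents}

A dent of size $\varepsilon$ contributes $m\varepsilon^{n-1}$ to~\eqref{E}, and
$\Sigma$ has room for about $\varepsilon^{-n}$ of them. We first construct the
dented conformal manifold, and then solve Problem~\ref{dirichlet} on it.

In this section $(M,g)$ and $\kappa$ are as in Theorem~\ref{A}, $t$ is the
$g$-distance to $\Sigma$, and $\varepsilon>0$ is small. The constants $C$ and
those implied by $O(\cdot)$ may depend on $(M,g)$ and $\kappa$, but not on
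$\varepsilon$.

\begin{lemma}\label{transplant}
There are a smooth domain $M_\varepsilon\subset M$ containing
$\{t\geq\varepsilon\}$, a metric $\tilde g$ on $M_\varepsilon$, a smooth function
$b_\varepsilon$ on $\partial M_\varepsilon$ with $\min b\leq b_\varepsilon\leq1$,
and a diffeomorphism $F_\varepsilon:M_\varepsilon\to M$, with the following
properties.
\begin{enumerate}
\item[(i)] Along $\partial M_\varepsilon$, the metric
$b_\varepsilon^{4/(d-2)}\tilde g$ induces $F_\varepsilon^*\gamma$.
\item[(ii)] We have $\tilde g=g$ on $\{t\geq2\varepsilon\}$. On
$\{t\leq3\varepsilon\}$ we have $|dt|_{\tilde g}=1$, $\Delta_{\tilde g}t=O(1)$ and
$\widetilde{\Sc}=O(\varepsilon^{-1})$.
\item[(iii)] In the unit ball about any boundary point, the triple
$(M_\varepsilon,\varepsilon^{-2}\tilde g,b_\varepsilon)$ is
$O(\varepsilon)$-close in $C^3$ to a piece of the Euclidean model $(\Omega_f,b)$.
\item[(iv)] For a constant $c'_d>0$ depending only on $d$,
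\[
\int_{\partial M_\varepsilon}\tilde H\,b_\varepsilon^2\,d\tilde A
\geq c_d'\,|\Sigma|\,\varepsilon^{-1}-C\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a maximal set of points $p_1,\dots,p_J\in\Sigma$ with mutual distances at
least $10\varepsilon$. The balls of radius $10\varepsilon$ about them cover
$\Sigma$, and those of radius $5\varepsilon$ are disjoint. Hence
$c''_d|\Sigma|\leq J\varepsilon^n\leq C$, with $c_d''>0$ depending only on $d$.

Near $p_j$ we use Fermi coordinates $(x,t)$, where $x$ are normal coordinates for
$\gamma$ at $p_j$, and we put $(y,z)=(x,t)/\varepsilon$. On bounded sets of
$(y,z)$, uniformly in $j$ and in every $C^k$ norm,
\begin{equation}\label{blowup}
\varepsilon^{-2}g=dz^2+\big(\delta_{\alpha\beta}+O(\varepsilon)\big)\,dy^\alpha dy^\beta,
\qquad
\varepsilon^{-2}\gamma=\big(\delta_{\alpha\beta}+O(\varepsilon)\big)\,dy^\alpha dy^\beta.
\end{equation}
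Let $M_\varepsilon$ be $M$ with the sets $\{z<f(|y|)\}$ removed, one for each $j$.
In these charts define $b_\varepsilon$ and $F_\varepsilon|_{\partial M_\varepsilon}$
by the maps $b$ and $F$ of Section~\ref{energy}. On the rest of the boundary, set
them equal to $1$ and to the identity. Replacing $f$ by $\vartheta f$,
$0\leq\vartheta\leq1$, gives an isotopy, so $F_\varepsilon$ extends to a
diffeomorphism $M_\varepsilon\to M$.

On each dent write
\[
\varepsilon^{-2}\Big(b_\varepsilon^{-4/(d-2)}F_\varepsilon^*\gamma
-g|_{T\partial M_\varepsilon}\Big)=k_{\alpha\beta}(y)\,dy^\alpha dy^\beta.
\]
The functions $k_{\alpha\beta}$ vanish for $|y|\geq\frac23$. By
Lemma~\ref{dent} and~\eqref{blowup}, they are $O(\varepsilon)$ in every $C^k$
norm. Fix a smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on
$[2,\infty)$. Set
\[
\tilde g:=g+\varepsilon^2\chi(z)\,k_{\alpha\beta}(y)\,dy^\alpha dy^\beta
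\]
in each chart, and $\tilde g:=g$ elsewhere.

Property (i) holds by construction. The metric $\tilde g$ again satisfies the
first relation in~\eqref{blowup}. This gives (ii) by rescaling, and it gives
(iii) because a ball of radius $\varepsilon$ meets at most one dent. Finally, each
dent contributes $\varepsilon^{n-1}(m+O(\varepsilon))$ to the integral in (iv),
and $\tilde H=O(1)$ away from the dents. The integral is therefore
$Jm\varepsilon^{n-1}+O(1)$, which proves (iv).
\end{proof}

The scalar curvature of $\tilde g$ may be large, but only on a thin collar. It is
absorbed by a conformal factor close to $1$. Put $\kappa_0:=\min\Sc^g>\kappa$.

\begin{lemma}\label{barrier}
There is a $C^2$ function $\bar u$ on $M_\varepsilon$ with
$1\leq\bar u\leq1+C\varepsilon$ and
\[
-a\Delta_{\tilde g}\bar u+\widetilde{\Sc}\,\bar u\geq\kappa_0\,\bar u\,.
\]
\end{lemma}

\begin{proof}
Choose $K$, independent of $\varepsilon$, such that
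$|\widetilde{\Sc}-\kappa_0|\leq K/\varepsilon$ on $\{t\leq2\varepsilon\}$. Let
\[
\psi(z):=27-\max(3-z,0)^3\,,\qquad \bar u:=1+K\varepsilon\,\psi(t/\varepsilon)\,.
\]
For $z\geq0$ we have $\psi''\leq0$ and $0\leq\psi'\leq\frac32|\psi''|$. By
Lemma~\ref{transplant}(ii), for small $\varepsilon$,
\[
-\Delta_{\tilde g}\bar u=\frac K\varepsilon|\psi''|-K\psi'\Delta_{\tilde g}t
\geq\frac K{2\varepsilon}|\psi''|\,.
\]
On $\{t\leq2\varepsilon\}$ the right side is at least $3K/\varepsilon$, which
suffices since $\bar u\leq2$. On $\{t\geq2\varepsilon\}$ it is nonnegative, and
there $\widetilde{\Sc}=\Sc^g\geq\kappa_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
On $M_\varepsilon$ we solve, with boundary value $u=b_\varepsilon$,
\begin{equation}\label{solve}
-a\Delta_{\tilde g}u+\widetilde{\Sc}\,u=
\begin{cases}
\kappa\,u^{\frac{d+2}{d-2}}&\text{if }\kappa\leq0\,,\\
\kappa_0\,u&\text{if }\kappa>0\,.
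\end{cases}
\end{equation}
In both cases $0$ is a subsolution and $\bar u$ is a supersolution. For
$\kappa\leq0$ this uses
$\kappa_0\bar u\geq\kappa\bar u\geq\kappa\bar u^{(d+2)/(d-2)}$. Hence there is a
solution with $0\leq u\leq\bar u\leq2$. It is positive by the strong maximum
principle, and so smooth.

Let $\hat g=u^{4/(d-2)}\tilde g$, transferred to $M$ by $F_\varepsilon$. By
Lemma~\ref{transplant}(i), it induces $\gamma$. If $\kappa\leq0$ then
$\widehat{\Sc}=\kappa$. If $\kappa>0$ then
$\widehat{\Sc}=\kappa_0u^{-4/(d-2)}>\kappa$ for small $\varepsilon$, since
$u\leq1+C\varepsilon$.

In both cases $\lambda^2\widehat{\Sc}$ is uniformly bounded. Moreover
$\int|\widetilde{\Sc}|\,d\tilde V\leq C$, because $\{t\leq2\varepsilon\}$ has
volume $O(\varepsilon)$. Lemma~\ref{formula} and Lemma~\ref{transplant}(iv) now
give
\begin{equation}\label{big}
\int_\Sigma\hat H\,dA_\gamma\geq c_d'\,|\Sigma|\,\varepsilon^{-1}-C\,.
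\end{equation}

It remains to bound $\hat H$ pointwise. By~\eqref{solve}, the Laplacian of $u$
with respect to $\varepsilon^{-2}\tilde g$ is $O(\varepsilon)$. By
Lemma~\ref{transplant}(iii), the boundary gradient estimate applies to this metric
with a constant depending only on the model. Thus, for small $\varepsilon$, both
$\varepsilon|\partial_\nu u|$ and $\varepsilon|\tilde H|$ are bounded by constants
depending only on $d$. Since $b_\varepsilon\geq\min b>0$, Equation~\eqref{laws}
gives $|\hat H|\leq C_d/\varepsilon$, with $C_d$ depending only on $d$. Taking
$\varepsilon=C_d/\eta$ in~\eqref{big} proves the theorem with
$c_d=c_d'/(2C_d)$.
\end{proof}

\section{Concentrating the negative mean curvature}\label{cavity}

We now join the two boundary spheres of a thin Euclidean shell by a narrow tube.
The resulting hypersurface is conformally round. In its round scale the inner
sphere is extremely small, so the interior term of~\eqref{E} behaves as in
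Example~\ref{slab}.

Fix $0<\ell<\frac12$ and let $\delta\ll\ell$. For $y\in\R^d$, let $r$ be the
distance to the $y^d$-axis. From the shell $\{1-\ell\leq|y|\leq1\}$ remove the
tube $\{r<\delta,\ y^d>0\}$. Round off the two resulting edges by removing points
within distance $\delta$ of them. We do this rotationally symmetrically, and so
that the boundary of the rescaled domain $\delta^{-1}\Omega$ is uniformly smooth,
where $\Omega$ is the domain obtained. It is diffeomorphic to a ball. In this
section, constants $C$ may depend on $d$, $\ell$ and the exponents involved, but
not on $\delta$.

Let $s$ be arclength along the profile curve of $\partial\Omega$, starting at the
south pole of the outer sphere. The curve runs through a part $\Sigma_1$ of the
outer sphere, the first rounded edge, a cylinder of length at least $\ell/2$, the
second rounded edge, and the inner sphere. It ends at the south pole of the inner
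sphere. Define $\tau$ by $d\tau=ds/r$, with $\tau=0$ on the outer equator. Then
$\tau$ ranges over $\R$, the induced metric is $r^2(d\tau^2+g_{S^{n-1}})$, and
$r=\sech\tau$ on $\Sigma_1$. The round unit metric is
$\sech^2\tau\,(d\tau^2+g_{S^{n-1}})$. So it is obtained from the induced metric on
multiplying by $\lambda^2$, where
\[
\lambda:=\frac{\sech\tau}r\,.
\]
Near the two poles this identification with $S^n$ is a M\"obius map, and hence it
is smooth. We put $b:=\lambda^{(d-2)/2}$.

\begin{lemma}\label{stretch}
We have $\lambda=1$ on $\Sigma_1$, $\lambda\leq1+C\delta^2$ everywhere, and
$\lambda\leq4e^{-\ell/(4\delta)}$ beyond the cylinder. Moreover
$|\nabla^kb|\leq C\delta^{-k}$ for $k=1,2$, and for every $\vartheta>0$,
\begin{equation}\label{small}
\int_{\partial\Omega\setminus\Sigma_1}\lambda^\vartheta\,dA\leq C\delta^n\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau_0$ be the value of $\tau$ at the end of $\Sigma_1$. Then
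$e^{-\tau_0}\leq\sech\tau_0\leq C\delta$. Since $|dr/ds|\leq1$,
\begin{equation}\label{dlog}
\frac{d\log\lambda}{d\tau}=-\tanh\tau-\frac{dr}{ds}\leq1-\tanh\tau\leq2e^{-2\tau}.
\end{equation}
Therefore $\lambda(\tau')\leq(1+C\delta^2)\lambda(\tau)$ whenever
$\tau'\geq\tau\geq\tau_0$. This gives the global upper bound.

On the cylinder, $d\log\lambda/ds=-\delta^{-1}\tanh\tau\leq-1/(2\delta)$. So
$\lambda\leq2e^{-s'/(2\delta)}$, where $s'$ is the distance along the cylinder,
and the bound beyond the cylinder follows. For~\eqref{small}, the first rounded
edge has area at most $C\delta^n$, the cylinder contributes at most
$C\delta^{n-1}\int_0^\infty e^{-\vartheta s'/(2\delta)}ds'$, and the rest
contributes an exponentially small amount.

On $\partial\Omega\setminus\Sigma_1$ we have $r\geq\delta$, except on the inner
southern hemisphere. Where $r\geq\delta$, the equality in~\eqref{dlog} gives
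$|\nabla^k\log\lambda|\leq C\delta^{-k}$. On that hemisphere
$r=(1-\ell)\sech(\tau-\tau_1)$ for some $\tau_1>0$. In a stereographic coordinate
$\zeta$ with $|\zeta|=e^{\tau_1-\tau}\leq1$, we find
\[
\lambda=\frac{e^{-\tau_1}\,(1+|\zeta|^2)}{(1-\ell)\,(1+e^{-2\tau_1}|\zeta|^2)}\,,
\]
so there the derivatives of $\log\lambda$ are bounded. As $b\leq2$, the bounds on
$\nabla^kb$ follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $u$ be the harmonic function on $\Omega$ with boundary value $b$. Then
$\hat g=u^{4/(d-2)}dy^2$ solves Problem~\ref{dirichlet} with $\kappa=0$ and round
boundary. By the maximum principle, $0<u\leq1+C\delta^2$. The boundary gradient
estimate at scale $\delta$ gives $|\partial_\nu u|\leq C/\delta$, and we also have
$|H|\leq C/\delta$.

Let $\Sigma_1'$ be the set of points of $\Sigma_1$ at distance more than $\delta$
from $\partial\Omega\setminus\Sigma_1$. Its complement is a cap of radius
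$O(\delta)$ in the round metric. For $y_0\in\Sigma_1'$, let $w$ be the harmonic
function on $\Omega\cap B_\delta(y_0)$ with boundary value $|y-y_0|^2/\delta^2$.
Then $u-1\leq C\delta^2w$ by the maximum principle, with equality at $y_0$. Since
$|\nabla w(y_0)|\leq C/\delta$, we get $\partial_\nu u(y_0)\geq-C\delta$. Hence
$\hat H\geq n-C\delta>0$ on $\Sigma_1'$.

On the complement of $\Sigma_1'$, Equation~\eqref{laws} gives
$|\hat H|\leq C\delta^{-1}\lambda^{-d/2}$. The hypothesis on $p$ says exactly that
$n-pd/2>0$. The set $\Sigma_1\setminus\Sigma_1'$ has area $O(\delta^n)$,
so~\eqref{small} yields
\[
\int\hat H_-^p\,d\hat A\leq
C\delta^{-p}\int_{\partial\Omega\setminus\Sigma_1'}\lambda^{n-pd/2}\,dA
\leq C\delta^{n-p}.
\]
This tends to zero with $\delta$, because $p<2\leq n$.

Finally we estimate the two terms of~\eqref{E}. Since $H>0$ on $\Sigma_1$,
Equation~\eqref{small} gives $\int Hb^2\,dA\geq-C\delta^{n-1}$. Along each radial
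segment in the southern half of the shell, $u$ passes from a value below
$\frac12$ to the value $1$. By the Cauchy--Schwarz inequality,
\[
\int_\Omega|\nabla u|^2\,dy\geq\frac{|S^n|}2\cdot2^{-n}\cdot\frac1{4\ell}\,.
\]
The theorem follows on choosing first $\ell$, and then $\delta$, sufficiently
small.
\end{proof}

\begin{remark}
As $\delta\to0$, the inner sphere collapses to a zero area singularity in the
sense of Bray and Jauregui~\cite{BJ}. The exponent $2(d-1)/d$, which is $\frac43$
for $d=3$, is the one that enters their definition of the mass of such a
singularity.
\end{remark}

\section{An upper bound from a Robin scale}\label{upper}

The proof of Theorem~\ref{C} has two steps. We first find a conformal metric whose
mean curvature is bounded below pointwise. Its boundary metric is
$\lambda^2\gamma$, and we have no control of the derivatives of $\lambda$. We then
use conformal covariance to obtain a spinorial estimate that involves only the
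integrals of $\lambda$ and $\lambda^{-1}$. In this section $\av{\,\cdot\,}$
denotes the average over $(\Sigma,\gamma)$, and $\|v\|_p:=\av{|v|^p}^{1/p}$.

\subsection{The Robin scale}

The following is a boundary Yamabe problem of the type studied by
Escobar~\cite{Escobar}. Its nonlinearity has the sign for which no Sobolev
inequality on $M$ is needed.

\begin{lemma}\label{robin}
Let $(M,g)$ be a fill-in of $(\Sigma,\gamma)$, and let $\eta>0$. Let $h$ be a
smooth function on $\Sigma$ with $h\geq\max(\eta,-H)$. Then there is a metric
$\hat g=\lambda^2g$ with $\lambda\geq1$ on $M$ such that
\[
\widehat{\Sc}=\lambda^{-2}\Sc\,,\qquad
\lambda\hat H=H+h-\eta\lambda\,,\qquad
\hat H\geq-\eta\,,\qquad
\eta\,\av\lambda\leq\|h\|_{d/2}\,.
\]
\end{lemma}

\begin{proof}
Consider the problem
\[
\Delta u=0\ \text{ in }M\,,\qquad
\frac a2\,\partial_\nu u=hu-\eta\,u^{\frac d{d-2}}\ \text{ on }\Sigma\,.
\]
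The constant $1$ is a subsolution, and the constant $(\max h/\eta)^{(d-2)/2}$ is a
supersolution. So there is a smooth solution $u\geq1$. The two identities follow
from~\eqref{laws}, and $\hat H\geq-\eta$ because $H+h\geq0$.

As $u$ is harmonic, $\int_\Sigma\partial_\nu u\,dA=0$. By H\"older's inequality,
\[
\eta\,\av{\lambda^{d/2}}=\av{h\,\lambda^{d/2-1}}
\leq\|h\|_{d/2}\,\|\lambda\|_{d/2}^{d/2-1}.
\]
Hence $\eta\av\lambda\leq\eta\|\lambda\|_{d/2}\leq\|h\|_{d/2}$.
\end{proof}

\subsection{A conformally weighted spinor estimate}

We recall some standard facts; see~\cite{BB,HMZ,HM}. Let $M$ be spin, with Dirac
operator $D$. Along $\Sigma$ the spinor bundle splits orthogonally as
$S^+\oplus S^-$, the $\pm1$ eigenbundles of Clifford multiplication by $i\nu$. The
boundary Dirac operator
\[
\D:=\nu\cdot D+\nabla_\nu+\tfrac12H
\]
is self-adjoint and interchanges $S^+$ and $S^-$. Together with these bundles, it
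is determined by the boundary metric and the induced orientation and spin
structure. When the boundary metric is multiplied by $\lambda^2$, it obeys
\begin{equation}\label{cov}
\hat\D\big(\lambda^{-\frac{n-1}2}\phi\big)=\lambda^{-\frac{n+1}2}\,\D\phi\,.
\end{equation}
For every spinor field $\psi$ we have the Green and Schr\"odinger--Lichnerowicz
formul\ae
\begin{align}
\int_M\big(\langle D\psi,\psi\rangle-\langle\psi,D\psi\rangle\big)
&=-i\int_\Sigma\big(|\psi^+|^2-|\psi^-|^2\big),\label{green}\\
\int_M\big(|\nabla\psi|^2+\tfrac14\Sc|\psi|^2-|D\psi|^2\big)
&=\int_\Sigma\big(\langle\D\psi,\psi\rangle-\tfrac12H|\psi|^2\big).\label{lich}
\end{align}
Here the inner product is linear in its first argument. The conditions $\psi^+=0$
and $\psi^-=0$ are mutually adjoint elliptic boundary conditions for $D$.

For $\lambda\equiv1$ the next result is, up to the values of the constants,
B\"ar's estimate~\cite{Bar}. The boundary value problem in its proof is of the
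kind used by Hijazi and Montiel~\cite{HM}, and the use of~\eqref{cov} in extrinsic
Dirac estimates goes back to Hijazi, Montiel and Zhang~\cite{HMZ}.

\begin{proposition}\label{weighted}
There is a constant $C_0=C_0(\Sigma,\gamma)$ with the following property. Let
$\lambda$ be a smooth positive function on $\Sigma$, and let $\mu>0$, $\eta\geq0$.
Every spin fill-in $(M,\hat g)$ of $(\Sigma,\lambda^2\gamma)$ with
$\widehat{\Sc}\geq-d(d-1)\mu^2$ and $\hat H\geq-\eta$ satisfies
\[
\av{\lambda\hat H}\leq4C_0\,\av{\lambda}^{1/2}\av{\lambda^{-1}}^{1/2}
+(n\mu+\eta)\,\av\lambda\,.
\]
\end{proposition}

\begin{proof}
Using local unit sections and a partition of unity, choose finitely many smooth
sections $\phi_j^+$ of $S^+$ with $\sum_j|\phi_j^+|^2=1$. Choose $C_0$ with
$\sum_j|\D\phi_j^+|^2\leq C_0^2$, where $\D$ belongs to $\gamma$. There are only
finitely many orientations and spin structures on $\Sigma$, so $C_0$ can be taken
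to depend only on $(\Sigma,\gamma)$.

On $(M,\hat g)$ we solve
\[
\hat D\psi_j=-\tfrac12\,i\,d\,\mu\,\psi_j\,,\qquad
\psi_j^+=\lambda^{-\frac{n-1}2}\phi_j^+\ \text{ on }\Sigma\,.
\]
The adjoint homogeneous problem is $\hat D\chi=\frac12id\mu\chi$, $\chi^-=0$. For
it,~\eqref{green} gives $d\mu\int_M|\chi|^2=-\int_\Sigma|\chi^+|^2$, so $\chi=0$.
Hence a smooth solution $\psi_j$ exists.

On $\Sigma$ write $\psi_j=\lambda^{-(n-1)/2}\phi_j$. Then
$|\psi_j^\pm|^2d\hat A=\lambda|\phi_j^\pm|^2dA$, and~\eqref{green} becomes
\begin{equation}\label{flux}
d\mu\int_M|\psi_j|^2\,d\hat V+\int_\Sigma\lambda|\phi_j^-|^2\,dA
=\int_\Sigma\lambda|\phi_j^+|^2\,dA\,.
\end{equation}
Since $|\hat\nabla\psi_j|^2\geq\frac1d|\hat D\psi_j|^2$, the left side
of~\eqref{lich} is at least $-\frac12d(d-1)\mu^2\int_M|\psi_j|^2$.
By~\eqref{flux}, this is at least $-\frac12n\mu\int_\Sigma\lambda|\phi_j^+|^2dA$.
On the right side of~\eqref{lich}, the covariance~\eqref{cov} removes $\lambda$
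from the Dirac term:
\[
\int_\Sigma\langle\hat\D\psi_j,\psi_j\rangle\,d\hat A
=\int_\Sigma\langle\D\phi_j,\phi_j\rangle\,dA
=2\operatorname{Re}\int_\Sigma\langle\D\phi_j^+,\phi_j^-\rangle\,dA\,.
\]
Put $q:=\sum_j|\phi_j^-|^2$. Summing over $j$, we obtain
\[
\av{\lambda\hat H(1+q)}\leq4C_0\,\av{q^{1/2}}+n\mu\,\av\lambda\,.
\]
Equation~\eqref{flux} also gives $\av{\lambda q}\leq\av\lambda$. Therefore
$\av{q^{1/2}}\leq\av\lambda^{1/2}\av{\lambda^{-1}}^{1/2}$ and
$-\av{\lambda\hat Hq}\leq\eta\av\lambda$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We may assume $\mu>0$, and afterwards let $\mu\to0$. Let $\eta>\|H_-\|_{d/2}$.
Since $d\geq3$,
\[
\|\max(\eta,H_-)\|_{d/2}\leq2^{2/d}\eta<2\eta\,.
\]
So there is a smooth function $h\geq\max(\eta,H_-)$ with
$\|h\|_{d/2}\leq2\eta$. Let $\hat g=\lambda^2g$ be the metric of
Lemma~\ref{robin}. Because $\lambda\geq1$, it satisfies
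$\widehat{\Sc}\geq-d(d-1)\mu^2$ and $\av{\lambda^{-1}}\leq1$. Moreover
$\av\lambda\leq2$. Proposition~\ref{weighted} gives
\[
\av H+\av h-\eta\av\lambda\leq4\sqrt2\,C_0+(n\mu+\eta)\av\lambda\,.
\]
Using $\av h\geq\eta$, we conclude that
\[
\av H\leq4\sqrt2\,C_0+2n\mu+3\eta\,.
\]
Now let $\eta$ decrease to $\|H_-\|_{d/2}$.
\end{proof}

Combining the two directions, we find that the optimal constant under a pointwise
lower bound grows linearly.

\begin{corollary}\label{linear}
Suppose that $\Sigma$ bounds a compact connected spin manifold, and let
$\kappa\leq0$. Let $\Lambda(\eta)$ be the supremum of $\int_\Sigma H\,dA$ over the
spin fill-ins of $(\Sigma,\gamma)$ with $\Sc\geq\kappa$ and $H\geq-\eta$. Then
\[
c_d\leq\liminf_{\eta\to\infty}\frac{\Lambda(\eta)}{\eta\,|\Sigma|}
\leq\limsup_{\eta\to\infty}\frac{\Lambda(\eta)}{\eta\,|\Sigma|}\leq1\,.
\]
\end{corollary}

\begin{proof}
For the lower bound, apply Theorem~\ref{A} to the extension of $\gamma$ with
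positive scalar curvature provided by~\cite{SWW}. The upper bound is
Proposition~\ref{weighted} with $\lambda\equiv1$.
\end{proof}

\end{document}
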